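\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Gauss--Kuzmin theorems and planar extensions]{Gauss--Kuzmin theorems and planar extensions for piecewise M\"obius continued fractions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on continued fraction maps of the boundary of a hyperbolic space of any dimension. We assume only that the branches lie in a discrete group, that the map is eventually expansive, and that the pieces of its domain have porous (for instance, semialgebraic) boundary. No Markov, finite range or matching property is needed. First, such a map has an invariant probability measure equivalent to Lebesgue measure, satisfies the Gauss--Kuzmin theorem with an exponential rate, and has a Bernoulli natural extension. Second, it has a unique planar extension of finite positive mass; this gives the natural extension, and a volume formula holds for entropy times mass. The results apply to the Heisenberg continued fraction and to the $\alpha$-Hurwitz complex continued fractions. On the line they yield full measure of matching, continuity of entropy and the value of entropy times mass for the $\alpha$-continued fractions of all triangle groups of signature $(0;m,n,\infty)$ with $m,n\ge3$.
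\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} The terms used in this section are defined in \S~\ref{s:back}.

\subsection{Historical overview}
The regular continued fraction map preserves Gauss's measure. Kuzmin and L\'evy proved that the images of Lebesgue measure under the iterates of the map converge to this measure, L\'evy with an exponential rate. In 1977, Nakada, Ito and Tanaka \cite{NIT} obtained Gauss's density as a marginal of an elementary measure on a planar model of the natural extension. Up to a double cover this model is a cross section to the geodesic flow on the modular surface, so that the entropy of the map times the mass of the planar domain is a volume. Each new continued fraction algorithm raises the question of how much of this picture survives.

On the real line the answer has been found one family at a time. For Nakada's $\alpha$-continued fractions \cite{N81} it is contained in \cite{LM, CT, KSS, AS13}. The main tool is \emph{matching}, the meeting of the orbits of the two endpoints of the interval of definition. Calta, Kraaikamp and Schmidt \cite{CKS20} attached a one-parameter family of maps to each triangle group of signature $(0;m,n,\infty)$ with $n \ge m\ge 3$. For $m=3$ they proved that matching holds for almost every parameter, and in \cite{CKS23} they constructed the planar extensions and proved that the entropy is continuous. Their conjectured value for entropy times mass was then proved by Schmidt \cite{S25}. Arnoux and Schmidt \cite{AS19} gave a general construction of a candidate planar domain as an attractor, but that it has positive measure must be checked separately.

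In higher dimensions much less is known. In 1976, Nakada \cite{N76} proved ergodicity and a Kuzmin theorem for the complex continued fraction of A.~Hurwitz. Its natural extension, constructed by Ei, Ito, Nakada and Natsui \cite{EINN}, has a fractal domain. These proofs use the \emph{finite range} property: the cylinders have only finitely many different images. Lukyanenko and Vandehey \cite{LV24} verified this property for certain quaternionic, octonionic and three-dimensional algorithms, and Kalle, S\'elley and Thuswaldner \cite{KST} verified it for the rational translates of Hurwitz's square. It is fragile, however. It is destroyed by arbitrarily small translations of the square, and no algorithm on the Heisenberg group is known to have it \cite{LV24}.

Continued fractions on the Heisenberg group were introduced in \cite{LV15}, and an approach to their ergodicity through the geodesic flow is outlined in \cite{An}. The closest earlier work to ours is \cite{LV23}, where Lukyanenko and Vandehey define \emph{Iwasawa continued fractions} on the boundaries of all hyperbolic spaces. Without using finite range, they prove that a discrete and proper algorithm is ergodic if it is \emph{complete}. For incomplete algorithms with a central symmetry they bound the number of ergodic components. Completeness holds for ``folded'' variants of the Heisenberg and Hurwitz algorithms, but not for the algorithms themselves, and the method gives no mixing.

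\subsection{Motivation and the two main results}
In \cite{CKS22}, Calta, Kraaikamp and Schmidt deduce ergodicity of a piecewise M\"obius interval map from a planar extension that is already in hand, together with a weak form of finite range. Finding the extension is the costly step. In \cite{CKS23} they ask for general properties of a family of maps that would ensure continuity of entropy, full measure of matching, and a relation to the geodesic flow. We show that discreteness and expansivity can replace the explicit constructions, in every dimension.

Consider a map $T$ that applies one of finitely many M\"obius transformations and then reduces modulo a lattice. Suppose that all of these transformations lie in a discrete group $\Gamma$, that $T$ is eventually expansive, and that the pieces of its domain have porous boundary. Our first main result, Theorem~\ref{t:first}, states that $T$ has an invariant density bounded away from zero and infinity, to which every Lipschitz probability density converges \emph{uniformly and exponentially fast}. Moreover, $T$ is exact and its natural extension is Bernoulli. This applies to every discrete and proper Iwasawa continued fraction with a semialgebraic domain, complete or not; see Corollary~\ref{c:iwasawa}. As far as we know, even ergodicity was unproved for the Heisenberg continued fraction and for the general $\alpha$-Hurwitz map.

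The known obstruction to a result of this type is that the number of cylinders near a point can grow exponentially with the rank. It forces a smallness hypothesis in general theorems such as Saussol's \cite{Sa}, and piecewise smooth expanding maps of the plane can fail to have any absolutely continuous invariant measure \cite{Ts}. We get around it by counting group elements rather than digit strings. By discreteness, only boundedly many branches of any given size are relevant near any given point.

Our second main result, Theorem~\ref{t:second}, states that $T$ has exactly one planar extension $\Omega$ of finite positive mass, that this gives the natural extension, and that
\[
h(T)\,\mu(\Omega)=k\,Q\,\vol(\Gamma\backslash T^1\mathbb H).
\]
Here $Q$ is the dimension of the boundary and $k$ is a positive integer, equal to $1$ when $T$ is complete. Continuity of entropy follows, as does almost sure matching in the complete case; see \S~\ref{ss:families}. This answers the questions of \cite{CKS23} for complete maps of our class. As an application, Theorem~\ref{t:triangle} extends the results of \cite{CKS20, CKS23, S25} recalled above from $m=3$ to all $m \ge 3$. Full measure of matching for $m>3$ was predicted in \cite{CKS23}.

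We do not treat maps with indifferent orbits, such as the backward continued fraction, and we do not determine $k$ for incomplete maps.

\medskip\noindent
{\bf Convention.} Identities between functions, and statements of bijectivity, are understood up to null sets. The letter $C$ denotes a constant that depends only on the map and may change from line to line.

\subsection{Outline}
We fix definitions and recall standard facts in \S~\ref{s:back}. The first main result is stated, proved and applied to Iwasawa continued fractions in \S~\ref{s:first}. The second main result and its consequences for families occupy \S~\ref{s:second}. The triangle groups are treated in \S~\ref{s:triangle}.

\section{Background}\label{s:back}

\subsection{M\"obius transformations, geodesic flow}\label{ss:mobius}
For the following see \cite{CDKR, LV23}. Let $\mathbb H$ be a real, complex, quaternionic or octonionic hyperbolic space, scaled to have maximal sectional curvature $-1$. Its boundary is $X\cup\{\infty\}$, where $X$ is a nilpotent group of step at most two. We give $X$ its Cygan metric $d$ and its Haar measure $\Leb$, also written $dx$. Balls are connected, and $\Leb B(x,r)$ is a constant times $r^Q$. For real hyperbolic space $X$ is the Euclidean space $\mathbb R^Q$, and the reader loses little by keeping this case in mind. For the complex hyperbolic plane $X$ is the Heisenberg group and $Q=4$.

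A \emph{M\"obius transformation} is an isometry of $\mathbb H$, acting on the boundary. If $g$ fixes $\infty$, then it is a similarity of $X$ and $|g'|$ denotes its ratio. Otherwise $g$ has a \emph{pole} $p_g=g^{-1}\infty$ and a \emph{radius} $r_g=r_{g^{-1}}>0$, with
\begin{equation}\label{e:pole}
|g'(x)|=\frac{r_g^2}{d(x,p_g)^2},\qquad d(gx,g\infty)=\frac{r_g^2}{d(x,p_g)}.
\end{equation}
The quantity $|g'|$ obeys the chain rule, the Jacobian of $g$ is $|g'|^Q$, and
\begin{equation}\label{e:mvt}
d(gx,gy)^2=|g'(x)|\,|g'(y)|\,d(x,y)^2 .
\end{equation}
It follows that if $p_\gamma$ and $gp_\gamma$ are both finite, then
\begin{equation}\label{e:radius}
r_{\gamma g^{-1}}^2=r_\gamma^2\,|g'(p_\gamma)| .
\end{equation}
By \eqref{e:mvt}, the diagonal action on pairs preserves the measure
\[
d\mu=\frac{dx\,dy}{d(x,y)^{2Q}} .
\]
For $X=\mathbb R$, the substitution $y\mapsto-1/y$ turns this into the measure $(1+xy)^{-2}dx\,dy$ used in \cite{CKS22}.

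A unit tangent vector not pointing to $\infty$ has coordinates $(x,y,t)$, where $x$ and $y$ are the forward and backward endpoints of its geodesic. The geodesic flow is translation in $t$, and
\[
g(x,y,t)=(gx,\;gy,\;t-\log|g'(x)|).
\]
We normalize Liouville measure as $d\vol=d\mu\,dt$. For a Fuchsian group $\Gamma$ the volume of $\Gamma\backslash T^1\mathbb H$ is then $\pi$ times the area of $\Gamma\backslash\mathbb H$. A discrete group acts properly discontinuously on $T^1\mathbb H$. If the quotient has finite volume, then the geodesic flow on it is ergodic, by the theorem of Hopf and Mautner.

\subsection{Continued fraction maps, planar extensions}\label{ss:maps}

\begin{Def}
Let $Z$ be a discrete group of M\"obius transformations that fix $\infty$ and act on $X$ by isometries. Let $K\subset X$ be a bounded Borel set meeting each $Z$-orbit exactly once, with a finite Borel partition $K=\bigsqcup_i K_i$. Let $\sigma_i$ be M\"obius transformations with poles $p_i\in X$. The associated \emph{continued fraction map} is given on $K_i\setminus\{p_i\}$ by
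\[
T(x)=M_x\,x,\qquad M_x=z\sigma_i,
\]
where $z\in Z$ is such that $z\sigma_i x\in K$.
\end{Def}

Interior points of $K$ have trivial stabilizer in $Z$, so $z$ is unique when $T(x)\in\inter K$. Otherwise we fix a Borel choice. We write
\[
g^n_x=M_{T^{n-1}x}\cdots M_{Tx}M_x,\qquad |(T^n)'(x)|=|(g^n_x)'(x)|,\qquad E=\bigcup_i\partial K_i,
\]
and call the factors of $g^n_x$ the first $n$ \emph{digits} of $x$. Note that $\partial K\subset E$. The two-variable map associated to $T$ is
\[
\mathcal T(x,y)=(M_x x,\,M_x y).
\]
A \emph{planar extension} is a measurable set $\Omega\subset K\times X$ which $\mathcal T$ maps bijectively to itself. Its \emph{mass} is $\mu(\Omega)$. We keep the word ``planar'' in all dimensions.

Suppose that $Z$ and the $\sigma_i$ lie in a discrete group $\Gamma$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. We call the points of the countable set $\Gamma\infty$ \emph{cusps}. All iterates of $T$ are defined at each point of $K$ that is not a cusp. Since $Z$ is cocompact on $X$, two standard facts apply; see \cite{Bo}. First, $\Gamma_\infty$ acts on $X$ by isometries, so that the index
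\[
w=[\Gamma_\infty:Z]
\]
is finite. Following \cite{LV23}, we call $T$ \emph{complete} if $w=1$. Second, by the Margulis lemma some horoball at $\infty$ is disjoint from its images under $\Gamma\setminus\Gamma_\infty$. This says that
\[
r_*=\sup\{r_\gamma:\gamma\in\Gamma\setminus\Gamma_\infty\}<\infty .
\]
With \eqref{e:radius}, we find that for $\gamma,g\in\Gamma\setminus\Gamma_\infty$ with distinct poles,
\begin{equation}\label{e:sep}
d(p_\gamma,p_g)\ge r_\gamma r_g/r_* .
\end{equation}

\subsection{Porous sets}\label{ss:porous}
A set $E\subset X$ is \emph{porous} if there is $\eta>0$ such that every ball of radius $r\le1$ contains a ball of radius $\eta r$ disjoint from $E$. Finite unions of porous sets are porous. If $E$ is bounded and porous, then there is $0<s\le1$ with
\begin{equation}\label{e:mink}
\Leb\{x: d(x,E)<\varepsilon\}\le C\varepsilon^s\qquad(0<\varepsilon\le1).
\end{equation}
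Indeed, let $v(\varepsilon)$ be the left side and take a maximal $2\varepsilon$-separated subset of $E$. The balls of radius $3\varepsilon$ about its points cover the $\varepsilon$-neighborhood of $E$. Those of radius $\varepsilon$ are disjoint, and each contains a ball of radius $\eta\varepsilon/2$ at distance at least $\eta\varepsilon/2$ from $E$. Hence $v(\eta\varepsilon/2)\le(1-(\eta/6)^Q)\,v(\varepsilon)$.

The zero set of a nonzero polynomial in exponential coordinates on $X$ is porous. To see this, note that translations and dilations preserve the degree, so that it suffices to consider the unit ball. There the claim follows from the compactness of the set of normalized polynomials of bounded degree. In particular, every semialgebraic set has porous boundary.

\subsection{The transfer operator, bounded oscillation}\label{ss:osc}
The transfer operator of $T$ is the contraction of $L^1(K)$ given by
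\[
Lf(\zeta)=\sum_{Tx=\zeta}f(x)\,|T'(x)|^{-Q}.
\]
We let it act on the space of Keller \cite{Ke} and Saussol \cite{Sa}. Extend complex functions on $K$ by zero, let $\osc(f,B)$ be the essential supremum of $|f(x)-f(y)|$ over $x,y\in B$, and set
\[
|f|_s=\sup_{0<\varepsilon\le1}\varepsilon^{-s}\int_X\osc(f,B(x,\varepsilon))\,dx,\qquad \|f\|=|f|_s+\|f\|_1 .
\]
Let $V$ be the space of $f\in L^1(K)$ with $\|f\|<\infty$. For almost every $x$, the value $f(x)$ lies in the essential range of $f$ on each ball about $x$. Thus
\begin{equation}\label{e:suposc}
\esssup_{B(x,\varepsilon)}|f|\le|f(x)|+\osc(f,B(x,\varepsilon))\quad\text{for all }\varepsilon>0 .
\end{equation}
If $f\in V$, then $\osc(f,B(x,\varepsilon))\to0$ as $\varepsilon\to0$ for almost every $x$.

The unit ball of $V$ is compact in $L^1$, and $V$ is complete. Indeed, $|\cdot|_s$ is lower semicontinuous on $L^1$ by Fatou's lemma, and $f$ is within $\varepsilon^s|f|_s$ in $L^1$ of its conditional expectation on any finite partition of $K$ into sets of diameter less than $\varepsilon$. If $\partial K$ satisfies \eqref{e:mink}, then $\|f\|\le C\|f\|_{\rm Lip}$, where $\|f\|_{\rm Lip}$ is the sum of the supremum of $|f|$ and the Lipschitz constant of $f$ on $K$.

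We use the following form of the theorem of Ionescu Tulcea and Marinescu.

\begin{Thm}[\cite{ITM}]\label{t:ITM}
Suppose that $L$ is bounded on $V$ and that for some $n\ge1$ one has $\|L^nf\|\le\frac12\|f\|+C\|f\|_1$ for all $f\in V$. Then $V$ is the direct sum of finitely many finite dimensional eigenspaces for eigenvalues of modulus one, and a closed invariant subspace on which $L$ has spectral radius less than one.
\end{Thm}

\section{Discreteness and expansivity imply a Gauss--Kuzmin theorem}\label{s:first}

\subsection{Statement of first main result}

\begin{Thm}\label{t:first}
Suppose that $T$ is a continued fraction map such that
\begin{enumerate}
\item[a)] $Z$ and the $\sigma_i$ lie in a discrete group $\Gamma$;
\item[b)] $T$ is eventually expansive: there are $0<c\le1<\lambda$ with $|(T^n)'(x)|\ge c\lambda^n$ whenever $T^nx$ is defined;
\item[c)] the set $E=\bigcup_i\partial K_i$ is porous.
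\end{enumerate}
Then
\begin{enumerate}
\item[i.)] $T$ has exactly one absolutely continuous invariant probability measure $\nu$, and its density $\rho$ is bounded away from zero and infinity on $K$;
\item[ii.)] there is $\kappa<1$ such that for every Lipschitz function $f$ on $K$,
\[
\Big\|L^nf-\rho\int_K f\,dx\Big\|_\infty\le C\kappa^n\|f\|_{\rm Lip}\,;
\]
in particular, for every Borel set $Y\subset K$,
\[
\Big|\frac{\Leb(T^{-n}Y)}{\Leb(K)}-\nu(Y)\Big|\le C\kappa^n\Leb(Y)\,;
\]
\item[iii.)] $(T,\nu)$ is exact, hence ergodic, and its natural extension is Bernoulli;
\item[iv.)] the entropy is $h(T)=Q\int\log|T'|\,d\nu<\infty$.
\end{enumerate}
\end{Thm}

We assume (a)--(c) in \S\S~\ref{ss:count}--\ref{ss:bern}, and fix $s$ as in \eqref{e:mink}.

\subsection{Distortion and the counting of branches}\label{ss:count}
Put $u(x,y)=1/d(x,y)$, with $u(x,\infty)=0$.

\begin{Lem}\label{l:trap}
There is $A>0$ such that, whenever $T^nx$ is defined and $y\ne x$,
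\[
u(g^n_x x,\,g^n_x y)\le\frac{u(x,y)}{|(T^n)'(x)|}+A .
\]
\end{Lem}
\begin{proof}
Let $M=M_x$ have pole $p$ and radius $r$; these are the pole and radius of one of the $\sigma_i$. By \eqref{e:pole}, \eqref{e:mvt} and the triangle inequality,
\[
u(Mx,My)=\frac{d(x,p)\,d(y,p)}{r^2\,d(x,y)}\le\frac{u(x,y)}{|M'(x)|}+\frac{d(x,p)}{r^2}.
\]
The inequality extends to $y=p$ and $y=\infty$ by continuity. Since $K$ is bounded, the last term is at most a constant $A_0$. Iterating and using (b), we may take $A=A_0\sum_{j\ge0}(c\lambda^j)^{-1}$.
\end{proof}

Fix $\delta=\min\{1/(8A),\,c/72\}$. For $\zeta\in X$ and $n\ge0$, the set of \emph{inverse branches near $\zeta$} is
\[
\mathcal H_n(\zeta)=\{(g^n_x)^{-1}: d(T^nx,\zeta)<\delta\}\subset\Gamma .
\]
Different digit strings may give the same element of $\Gamma$, and this element is then counted once.

Let $h=(g^n_x)^{-1}$ with $d(T^nx,\zeta)<\delta$. Lemma~\ref{l:trap} with $y=\infty$ shows that the pole of $h$, if any, is at distance at least $1/A\ge8\delta$ from $T^nx$. So on $B(T^nx,4\delta)\supset B(\zeta,3\delta)$, the ratio $|h'|/|h'(T^nx)|$ lies in $[4/9,4]$ and $\log|h'|$ is Lipschitz with constant $4A$. Together with \eqref{e:mvt}, this gives the following for every $h\in\mathcal H_n(\zeta)$:
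\begin{gather}
|h'(\zeta)|\le 4/(c\lambda^n);\label{e:D1}\\
|h'(\zeta_1)|\le9|h'(\zeta_2)|,\qquad
\big|\,|h'(\zeta_1)|^Q-|h'(\zeta_2)|^Q\big|\le C|h'(\zeta)|^Q d(\zeta_1,\zeta_2);\label{e:D2}\\
hB(\zeta,\varepsilon)\subset B(h\zeta,\,3\varepsilon|h'(\zeta)|).\label{e:D3}
\end{gather}
Here $\zeta_1,\zeta_2\in B(\zeta,3\delta)$ and $0<\varepsilon\le3\delta$.

For $\xi\in X$, let $\mathcal G_n(\xi)$ be the set of $g\in\Gamma$ with $g\xi\ne\infty$ and $g^{-1}\in\mathcal H_n(g\xi)$. The first part of the next lemma is where discreteness controls the complexity of $T$. It is an instance of the bounded overlap of shadows used by Sullivan \cite{Su}.

\begin{Lem}\label{l:count}
There is $N\ge1$ such that for all $\xi\in X$, $n\ge0$ and $k\in\mathbb Z$,
\[
\#\{g\in\mathcal G_n(\xi): 2^k\le|g'(\xi)|<2^{k+1}\}\le N
\qquad\text{and}\qquad \#\mathcal G_n(\xi)\le N^n .
\]
\end{Lem}
\begin{proof}
Let $g=g^n_x$ with $d(T^nx,g\xi)<\delta$. Then $g\xi$ is within $\delta$ of $K$, and $u(g\xi,g\infty)\le2A$. If $2^k\le|g'(\xi)|<2^{k+1}$, then $g$ sends the vector $(\xi,\infty,k\log2)$ into the compact set
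\[
\mathcal K=\{(x',y',t): d(x',K)\le\delta,\ u(x',y')\le2A,\ |t|\le\log2\}\subset T^1\mathbb H .
\]
The number of such $g$ is at most the number of $\gamma\in\Gamma$ with $\gamma\mathcal K\cap\mathcal K\neq\emptyset$, which is finite.

For the second bound, let $0\le j\le n$ and apply \eqref{e:D1} and \eqref{e:D3} to $(g^{n-j}_{T^jx})^{-1}\in\mathcal H_{n-j}(g\xi)$. This gives $d(g^j_x\xi,T^jx)\le12\delta/c\le1$. Thus each digit $z\sigma_i$ sends the point $g^j_x\xi$, which is determined by $\xi$ and the earlier digits, to within distance $1$ of $K$. Since $Z$ acts properly on $X$, there are boundedly many choices for each digit.
\end{proof}

\begin{Lem}\label{l:sum}
Let $\varphi(\xi,\varepsilon)\ge0$ be measurable and nondecreasing in $\varepsilon$, with $\int\varphi(\xi,\varepsilon)\,d\xi\le D\varepsilon^s$ for $0<\varepsilon\le1$. Then for $0<\varepsilon\le c/8$ and $n\ge0$,
\[
\int_X\sum_{h\in\mathcal H_n(\zeta)}|h'(\zeta)|^Q\,\varphi\big(h\zeta,\,\varepsilon|h'(\zeta)|\big)\,d\zeta\le CD\,\varepsilon^s\lambda^{-ns}.
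\]
\end{Lem}
\begin{proof}
Substitute $\xi=h\zeta$ for each $h\in\Gamma$. The integral becomes
\[
\int_X\sum_{g\in\mathcal G_n(\xi)}\varphi\big(\xi,\,\varepsilon/|g'(\xi)|\big)\,d\xi
\le N\sum_k\int_X\varphi(\xi,2^{-k}\varepsilon)\,d\xi .
\]
By \eqref{e:D1}, only those $k$ with $2^{-k}<8/(c\lambda^n)$ are needed. For these $2^{-k}\varepsilon\le1$, and we sum a geometric series.
\end{proof}

\subsection{A Lasota--Yorke inequality}
The function $|L^nf|$ is bounded almost everywhere by
\[
S_nf(\zeta)=\sum_{h\in\mathcal H_n(\zeta)}|h'(\zeta)|^Q\esssup_{hB(\zeta,\delta)}|f| .
\]

\begin{Lem}\label{l:sup}
For $f\in V$ and $n\ge0$ we have $\sup S_nf\le C(\lambda^{-ns}|f|_s+N^n\|f\|_1)$. In particular, $\|f\|_\infty\le C\|f\|$.
\end{Lem}
\begin{proof}
Let $h=(g^n_x)^{-1}$ with $d(T^nx,\zeta)<\delta$. For $\zeta'\in B(T^nx,\delta)$ we have $h\in\mathcal H_n(\zeta')$ and $B(\zeta,\delta)\subset B(\zeta',3\delta)$. By \eqref{e:D2}, \eqref{e:D3} and \eqref{e:suposc}, for almost every such $\zeta'$ the term of $h$ in $S_nf(\zeta)$ is at most
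\[
9^Q|h'(\zeta')|^Q\Big(|f(h\zeta')|+\osc\big(f,B(h\zeta',9\delta|h'(\zeta')|)\big)\Big).
\]
Average over $\zeta'\in B(T^nx,\delta)$ and sum over $h$. This bounds $S_nf(\zeta)$ by a constant times the integral over $\zeta'\in X$ of the sum of the displayed quantity over $h\in\mathcal H_n(\zeta')$. After a change of variables, the part with $|f|$ is a constant times $\int\#\mathcal G_n(\xi)\,|f(\xi)|\,d\xi\le N^n\|f\|_1$. As $9\delta\le c/8$, Lemma~\ref{l:sum} bounds the other part by $C\lambda^{-ns}|f|_s$.
\end{proof}

We also record when nearby points have the same digits.

\begin{Lem}\label{l:digits}
Let $B$ be a ball of radius at most $\delta$ that contains $T^nx$, and put $B_j=(g^{n-j}_{T^jx})^{-1}B$ for $0\le j\le n$. If no $B_j$ meets $E$, then all points of $B_0$ lie in $K$ and have the same first $n$ digits as $x$.
\end{Lem}
\begin{proof}
Each $B_j$ is a connected subset of $X$ containing $T^jx$, so it lies in the interior of the piece $K_i$ that contains $T^jx$. For $j<n$, the digit $M_{T^jx}$ maps $B_j$ onto $B_{j+1}\subset\inter K$. It is therefore the digit of every point of $B_j$.
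\end{proof}

\begin{Prop}\label{p:LY}
For $f\in V$ and $n\ge0$,
\[
|L^nf|_s\le C(n+1)\big(\lambda^{-ns}|f|_s+N^n\|f\|_1\big).
\]
\end{Prop}
\begin{proof}
We must bound $\varepsilon^{-s}\int\osc(L^nf,B(\zeta,\varepsilon))\,d\zeta$. The integrand vanishes outside of a fixed bounded set. For $\varepsilon>c\delta/12$ the bound thus follows from Lemma~\ref{l:sup}, so let $\varepsilon\le c\delta/12$. Write
\[
L^nf=\sum_{h\in\Gamma}1_{U_h}\,|h'|^Q\,f\circ h,\qquad U_h=T^n\{x: g^n_x=h^{-1}\}.
\]
On $B=B(\zeta,\varepsilon)$, only those $h$ with $U_h\cap B\ne\emptyset$ contribute, and they belong to $\mathcal H_n(\zeta)$. Call such an $h$ \emph{whole} if $B\subset U_h$, and \emph{cut} otherwise.

{\bf Step 1: Whole branches.} By \eqref{e:D2} and \eqref{e:D3}, the oscillation on $B$ of the term of a whole branch is at most
\[
C|h'(\zeta)|^Q\Big(\osc\big(f,B(h\zeta,3\varepsilon|h'(\zeta)|)\big)+\varepsilon\esssup_{hB}|f|\Big).
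\]
Sum over $h$ and integrate. By Lemma~\ref{l:sum} the result is at most $C\varepsilon^s\lambda^{-ns}|f|_s+C\varepsilon\sup S_nf$.

{\bf Step 2: Cut branches.} Let $h$ be cut, and choose $x$ with $g^n_x=h^{-1}$ and $T^nx\in B$. By Lemma~\ref{l:digits} there is $0\le j\le n$ such that, with
\[
h=h_1h_2,\qquad h_1=(g^j_x)^{-1},\qquad h_2=(g^{n-j}_{T^jx})^{-1}\in\mathcal H_{n-j}(\zeta),
\]
the set $h_2B$ meets $E$. Hence $d(h_2\zeta,E)<3\varepsilon|h_2'(\zeta)|$. By \eqref{e:D1}, \eqref{e:D3} and the bound on $\varepsilon$, we also have $h_2B\subset B(h_2\zeta,\delta)$. As $T^jx\in h_2B$, it follows that $h_1\in\mathcal H_j(h_2\zeta)$. The oscillation on $B$ of the term of $h$ is at most twice its essential supremum, and so at most
\[
C\,|h_2'(\zeta)|^Q\;|h_1'(h_2\zeta)|^Q\esssup_{h_1B(h_2\zeta,\delta)}|f| .
\]
Distinct $h$ give distinct triples $(j,h_1,h_2)$. Let $\varphi(\xi,\varepsilon)$ be $1$ if $d(\xi,E)<\varepsilon$ and $0$ otherwise. Summing first over $h_1$, we find that the cut branches together contribute at most
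\[
C\sum_{j=0}^n(\sup S_jf)\sum_{h_2\in\mathcal H_{n-j}(\zeta)}|h_2'(\zeta)|^Q\,\varphi\big(h_2\zeta,3\varepsilon|h_2'(\zeta)|\big).
\]
By \eqref{e:mink} and Lemma~\ref{l:sum}, the integral of this is at most
\[
C\varepsilon^s\sum_{j=0}^n\lambda^{-(n-j)s}\sup S_jf .
\]

Inserting Lemma~\ref{l:sup} in the bounds of both steps proves the result.
\end{proof}

\subsection{Full cylinders and the spectral gap}
Quasi-compactness alone would allow several ergodic components. We exclude this by following a cusp, which must reach a pole in finite time even if its orbit runs along the discontinuities.

\begin{Prop}\label{p:full}
Let $B$ be a ball with $\Leb(B\cap K)>0$. There are $n\ge1$ and $g\in\Gamma$ such that $g^{-1}(\inter K)\subset B\cap K$ and $g^n_x=g$ for all $x\in g^{-1}(\inter K)$. Consequently $T^{n'}(B\cap K)$ has full measure in $K$ for all $n'\ge n$.
\end{Prop}
\begin{proof}
As $\partial K$ is null, the open set $U_0=B\cap\inter K$ contains a point $x$ that is not a cusp. By \eqref{e:pole}, for large $n$ the pole of $g^n_x$ is within $r_*(c\lambda^n)^{-1/2}$ of $x$. So $U_0$ contains a cusp $\omega=p_\gamma$, with $\gamma\in\Gamma\setminus\Gamma_\infty$.

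Call a set $U$ \emph{thick at} $\xi$ if there is $\eta>0$ such that, for arbitrarily small $r$, the set $U\cap B(\xi,r)$ contains a ball of radius $\eta r$. Thickness is preserved by M\"obius transformations that are finite at $\xi$, as these are locally bi-Lipschitz. Suppose that $U$ is thick at $\xi$ and is covered, near $\xi$, by finitely many sets with porous boundary. Passing to smaller balls that avoid all of these boundaries, we find that $U\cap\inter Y$ is thick at $\xi$ for one of the sets $Y$.

Starting from $g_0=1$, we construct $g_n\in\Gamma$ and $U_n\subset K$ such that $U_n$ is thick at $\omega_n=g_n\omega\in X$, the set $g_n^{-1}U_n$ lies in $U_0$, and $g^n_x=g_n$ on this set. Given these, choose $i$ such that $U'=U_n\cap\inter K_i$ is thick at $\omega_n$. If $\omega_n=p_i$, we stop. Otherwise $\sigma_iU'$ is thick at $\sigma_i\omega_n$. Finitely many $Z$-translates of $K$ cover a neighborhood of this point. So for some $z\in Z$ the set $U_{n+1}=z\sigma_iU'\cap\inter K$ is thick at $z\sigma_i\omega_n$, and we put $g_{n+1}=z\sigma_ig_n$.

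The point $\omega$ lies in the closure of $g_n^{-1}U_n$. Hence (b) and \eqref{e:radius} give
\[
r_*^2\ge r^2_{\gamma g_n^{-1}}=r_\gamma^2|g_n'(\omega)|\ge c\,r_\gamma^2\lambda^n .
\]
The construction therefore stops, with $U'$ thick at the pole $p_i$ of $\sigma=\sigma_i$.

Fix $R>\diam K$. Take a ball $B(a,\eta r)\subset U'\cap B(p_i,r)$ with $r$ small; by halving $\eta$ we may assume that $a\ne p_i$. Then $d(\sigma a,\sigma\infty)\ge r_\sigma^2/r$. So for small $r$ we have $|(\sigma^{-1})'|\le4r^2/r_\sigma^2$ on $B(\sigma a,R)$, and
\[
\sigma^{-1}B(\sigma a,R)\subset B(a,4Rr^2/r_\sigma^2)\subset B(a,\eta r).
\]
Thus $\sigma U'$ contains the translate $z^{-1}K$ in which $\sigma a$ lies. The element $g=z\sigma g_n$ has the required property, with $n+1$ in place of $n$. In particular $T(K)$ has full measure in $K$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}, (i), (ii) and exactness]
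By Proposition~\ref{p:LY}, Theorem~\ref{t:ITM} applies. Since $1_K\in V$ and $L$ preserves integrals, there is an eigenvalue of modulus one. Let $f\in V$ be an eigenfunction for any such eigenvalue.

We claim that $f$ has constant argument on $\{f\ne0\}$. Suppose not. Since the oscillation of $f$ tends to zero at almost every point, there are two balls on which the values of $f$ are almost everywhere nonzero and lie in two disjoint sectors. By Proposition~\ref{p:full}, for large $n$ almost every $\zeta\in K$ has a $T^n$-preimage in each of these balls. Then $|L^nf|<L^n|f|$ almost everywhere on $K$, which contradicts $\|L^nf\|_1=\|f\|_1$.

So the eigenvalue is $1$, and no eigenfunction has integral zero. The eigenspace is therefore spanned by a probability density $\rho\in V$, and there is $\kappa<1$ with
\[
\Big\|L^nf-\rho\int f\,dx\Big\|\le C\kappa^n\|f\|\qquad(f\in V).
\]
By Lemma~\ref{l:sup}, $\rho$ is bounded and (ii) holds. As Lipschitz functions are dense, $L^nf\to\rho\int f\,dx$ in $L^1$ for every $f\in L^1(K)$. This gives the uniqueness of $\nu$, and it is the standard criterion for exactness.

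Finally, $\rho\ge b>0$ almost everywhere on some ball. With $n$ and $g$ from Proposition~\ref{p:full}, we get $\rho=L^n\rho\ge b\,|(g^{-1})'|^Q$ on $K$. By \eqref{e:pole}, this is bounded away from zero on the bounded set $K$.
\end{proof}

\subsection{Entropy and the Bernoulli property}\label{ss:bern}

\begin{proof}[End of the proof of Theorem~\ref{t:first}]
Let $\mathcal P_n$ be the partition of $K$ according to the first $n$ digits. By \eqref{e:mvt}, its atoms have diameter at most $\diam K/(c\lambda^n)$, so $\mathcal P_1$ is a generator. If the distance from $z^{-1}K$ to $\sigma_i\infty$ is $D\ge1$, then the atom of the digit $z\sigma_i$ has measure $O(D^{-2Q})$. There are $O(D^Q)$ digits for which this distance is at most $D$. Hence $\mathcal P_1$ has finite entropy. The Jacobian of $T$ for $\nu$ is $|T'|^Q\,(\rho\circ T)/\rho$, and $\log\rho$ is bounded. Rohlin's formula now gives (iv).

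For $a\in\mathcal P_n$ put $f_a=L^n(\rho1_a)$. We show that
\begin{equation}\label{e:WB}
\lim_{k\to\infty}\ \sup_n\sum_{a\in\mathcal P_n}\|L^kf_a-\nu(a)\rho\|_1=0 .
\end{equation}
This implies that $\mathcal P_1$, and so each of its finite coarsenings, is weak Bernoulli. The natural extension is then Bernoulli, by the theorem of Friedman and Ornstein \cite{FO} and Ornstein's theorem on increasing unions of Bernoulli factors \cite{Or}.

Fix $\varepsilon\le\delta$ and a finite partition $\mathcal Q$ of $K$ into sets of diameter less than $\varepsilon$, ignoring null atoms. Given $n$, call $x$ \emph{bad} if $d(T^jx,E)<12\varepsilon/(c\lambda^{n-j})$ for some $0\le j\le n$. By \eqref{e:mink} and the invariance of $\nu$, the bad points have measure at most $C\varepsilon^s$.

Let $a\in\mathcal P_n$ and $q\in\mathcal Q$. Suppose that $a\cap T^{-n}q$ contains a point $x$ that is not bad, and let $h=(g^n_x)^{-1}$. By \eqref{e:D1} and \eqref{e:D3}, Lemma~\ref{l:digits} applies to $B(T^nx,\varepsilon)\supset q$. So $a\cap T^{-n}q=hq$, and $f_a=|h'|^Q\rho\circ h$ on $q$. Writing $\bar f_a$ for the conditional expectation of $f_a$ on $\mathcal Q$ with respect to Lebesgue measure, we get from \eqref{e:D2} and \eqref{e:D3} that
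\[
\int_q|f_a-\bar f_a|\,d\zeta\le C\int_{a\cap T^{-n}q}\Big(\varepsilon+\osc\big(\rho,B(\xi,25\varepsilon/c)\big)\Big)\,d\xi .
\]
If instead all points of $a\cap T^{-n}q$ are bad, we bound the left side by $2\nu(a\cap T^{-n}q)$. Summing gives $\sum_a\|f_a-\bar f_a\|_1\le C\varepsilon^s$. The sum in \eqref{e:WB} is therefore at most
\[
C\varepsilon^s+\max_{q\in\mathcal Q}\big\|L^k(1_q/\Leb q)-\rho\big\|_1 .
\]
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Application to Iwasawa continued fractions}
An \emph{Iwasawa continued fraction} \cite{LV23} is a continued fraction map with a single piece, whose $\sigma$ is an inversion of pole $0$ and radius $1$. It is \emph{discrete} if $Z$ and $\sigma$ generate a discrete group. It is \emph{proper} if $\sup_{x\in K}d(0,x)<1$. Since $|T'(x)|=d(0,x)^{-2}$, properness implies (b).

\begin{Cor}\label{c:iwasawa}
Theorem~\ref{t:first} applies to every discrete and proper Iwasawa continued fraction whose domain has porous boundary. In particular it applies to
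\begin{enumerate}
\item[i.)] the Heisenberg continued fraction of \cite{LV15}, on either the unit cube or the Dirichlet domain;
\item[ii.)] the $\alpha$-Hurwitz map $x\mapsto1/x\bmod\mathbb Z[i]$ on $[\alpha_1-1,\alpha_1)\times[\alpha_2-1,\alpha_2)$, for every $\alpha\in\mathbb R^2$ such that the closure of this square lies in the open unit disc.
\end{enumerate}
\end{Cor}
\begin{proof}
In both cases the boundary is porous by \S~\ref{ss:porous}. In (i), the branches lie in the discrete group $\mathrm{PU}(2,1;\mathbb Z[i])$ and $\sup_Kd(0,x)\le2^{-1/4}$; see \cite{LV15}. In (ii), they lie in $\mathrm{PGL}_2(\mathbb Z[i])$.
\end{proof}

The parameters in (ii) form the interior of the set for which the $\alpha$-Hurwitz algorithm converges; see \cite{KST}.

\section{Cusp excursions as a proof tool}\label{s:second}

\subsection{The planar extension defined, main properties announced}
Throughout this section $T$ satisfies (a)--(c) of Theorem~\ref{t:first}. Let $\Omega$ be the set of pairs $P_0=(x,y)\in K\times X$, with $x \neq y$ and neither of them a cusp, for which there is a backward orbit
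\[
\mathcal TP_{-j-1}=P_{-j}\quad(j\ge0)\qquad\text{with}\qquad\sup_j u(P_{-j})<\infty .
\]
This set is analytic, hence measurable. It is a version of the attractor of \cite{AS19}.

\begin{Thm}\label{t:second}
Under the hypotheses of Theorem~\ref{t:first},
\begin{enumerate}
\item[i.)] $\Gamma$ has finite covolume;
\item[ii.)] $\Omega$ is a planar extension with $0<\mu(\Omega)<\infty$, and up to null sets it is the only one;
\item[iii.)] $(\mathcal T,\Omega,\mu/\mu(\Omega))$ is the natural extension of $(T,\nu)$, and
\[
\rho(x)=\frac1{\mu(\Omega)}\int_{\{y\,:\,(x,y)\in\Omega\}}\frac{dy}{d(x,y)^{2Q}}\,;
\]
\item[iv.)] there is an integer $k$ with $1\le k\le w$ such that
\[
h(T)\,\mu(\Omega)=k\,Q\,\vol(\Gamma\backslash T^1\mathbb H);
\]
\item[v.)] if $T$ is complete, so that $k=1$, and if $|T'|>1$, then $\Omega\times\{0\}$ projects injectively to a cross section for the geodesic flow on $\Gamma\backslash T^1\mathbb H$, whose first return map is $\mathcal T$.
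\end{enumerate}
\end{Thm}

\subsection{A Legendre theorem}
Legendre's theorem says that a sufficiently good rational approximation is a convergent. Geometrically, the algorithm sees every deep excursion of a geodesic into the cusp. This principle underlies the geodesic marking of Lukyanenko and Vandehey \cite{LV23}. We give a direct proof for eventually expansive maps.

\begin{Prop}\label{p:legendre}
There is $R>0$ with the following property. If $x\in K$ is not a cusp and $\gamma\in\Gamma\setminus\Gamma_\infty$ satisfies $d(x,p_\gamma)\le r_\gamma^2/R$, then $g^n_x\in\Gamma_\infty\gamma$ for some $n\ge1$.
\end{Prop}
\begin{proof}
Let $r_-=\min_ir_{\sigma_i}$ and take $R=\max\{4r_*^2/r_-,\ 8Ar_*^2,\ 1/A\}$. Suppose that the conclusion fails, so that $\omega_n=g^n_xp_\gamma$ is finite for every $n \ge 0$. This point is the pole of $\gamma(g^n_x)^{-1}$; let $r_n\le r_*$ be the radius. Put
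\[
d_n=d(T^nx,\omega_n),\qquad \varepsilon_n=d_n/r_n^2,\qquad D_n=|(T^n)'(x)| .
\]
The chain rule and \eqref{e:pole} give $\varepsilon_nd_n=\varepsilon_0d_0D_n$, and Lemma~\ref{l:trap} gives $1/d_n\le1/(d_0D_n)+A$. Hence
\begin{equation}\label{e:leg}
d_n\le\frac1{2A}\quad\text{implies}\quad d_0D_n\le2d_n\ \text{ and }\ \varepsilon_n\le2\varepsilon_0\le\frac2R .
\end{equation}

We claim that $d_n\le1/(2A)$ for all $n$. This is true for $n=0$, as $d_0\le r_*^2/R$. Assume it for $n$, and let $p$ and $r$ be the pole and radius of the digit $M_{T^nx}$. Since $\omega_{n+1}$ is finite, $p\ne\omega_n$. By \eqref{e:sep} and \eqref{e:leg},
\[
d(\omega_n,p)\ge\frac{r_nr}{r_*}\ge\frac{r_n^2r_-}{r_*^2}=\frac{d_nr_-}{\varepsilon_nr_*^2}\ge2d_n .
\]
Therefore $d(T^nx,p)\ge d(\omega_n,p)/2$. Using \eqref{e:sep} once more,
\[
d_{n+1}=\frac{r^2d_n}{d(T^nx,p)\,d(\omega_n,p)}\le\frac{2r^2d_n}{d(\omega_n,p)^2}\le2r_*^2\varepsilon_n\le\frac{4r_*^2}R\le\frac1{2A}.
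\]
This proves the claim. Now \eqref{e:leg} gives $d_0D_n\le1/A$ for all $n$. Since $d_0>0$, this contradicts (b).
\end{proof}

We keep this value of $R$, and put $\Lambda=\max\{2,\,4A^2r_*^2\}$.

\begin{Cor}\label{c:deep}
Suppose that $x\in K$ and $y \in X$ are not cusps and that $u(x,y)\le A$. If $\gamma\in\Gamma$ satisfies $d(\gamma x,\gamma y)\ge2R$ and $|\gamma'(x)|\ge\Lambda$, then $g^n_x\in\Gamma_\infty\gamma$ for some $n\ge1$.
\end{Cor}
\begin{proof}
As $|\gamma'(x)|>1$, we have $\gamma\notin\Gamma_\infty$. Also $d(x,p_\gamma)\le r_*\Lambda^{-1/2}\le d(x,y)/2$, so that $d(y,p_\gamma)\ge d(x,y)/2$. Thus
\begin{equation}\label{e:depth}
d(\gamma x,\gamma y)=\frac{r_\gamma^2\,d(x,y)}{d(x,p_\gamma)\,d(y,p_\gamma)}\le\frac{2r_\gamma^2}{d(x,p_\gamma)},
\end{equation}
and Proposition~\ref{p:legendre} applies.
\end{proof}

\subsection{Proofs of main properties}
Put $\tau=\log|T'|$. By \eqref{e:pole}, this function is square integrable on $K$.

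\begin{proof}[Proof of Theorem~\ref{t:second}]
{\bf Step 1: Finite covolume.} The set
\[
W=\{(x,y,t): x\in K,\ u(x,y)\le2A,\ |t|\le|\tau(x)|\}
\]
has finite volume. Consider a geodesic $(x,y)$ such that $x$ is not a cusp. After applying an element of $Z$, we have $x\in K$. The times $t_n=\log|(T^n)'(x)|$ tend to infinity. For large $t$, let $n$ be maximal with $t_n\le t$. Then $n$ is large, and Lemma~\ref{l:trap} gives $g^n_x(x,y,t)\in W$. So almost every orbit of the flow on $\Gamma\backslash T^1\mathbb H$ eventually stays in the image of $W$. The set of vectors that lie in this image at all integer times after $j$ has volume at most $\vol(W)$, since the flow preserves volume. Letting $j\to\infty$ proves (i). In particular the geodesic flow is ergodic.

{\bf Step 2: Bijectivity.} Lemma~\ref{l:trap} shows that $u\le A$ on $\Omega$. Hence $\mu(\Omega)<\infty$ and $\int_\Omega|\tau|\,d\mu<\infty$. From the definition, $\mathcal T\Omega=\Omega$. Surjectivity now implies injectivity, as in \cite{KSS,CKS22}: since $\mathcal T$ is injective and preserves $\mu$ on each of countably many pieces,
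\[
\mu(\Omega)=\int_\Omega\#(\Omega\cap\mathcal T^{-1}P)\,d\mu(P),
\]
and the integrand is at least one. Thus $\mathcal T$ is bijective on $\Omega$ and preserves $\mu$.

From now on we discard the $\Gamma$-orbits of the following null sets of pairs $(x,y)$: those in $\Omega$ with more than one preimage in $\Omega$, those with nontrivial stabilizer in $\Gamma$, those with $x\in\partial K$, and those for which $x$ or $y$ is a cusp.

{\bf Step 3: Positive mass.} Almost every orbit of the flow visits the image of the open set $\{d(x,y)>2R,\ |t|<1\}$ at arbitrarily large positive and negative times. So for almost every $P=(x,y)$ there are $\gamma_j\in\Gamma$, $j\in\mathbb Z$, with
\[
d(\gamma_jx,\gamma_jy)\ge2R,\qquad|\gamma_{j+1}'(x)|\ge\Lambda\,|\gamma_j'(x)| .
\]
Let
\[
F_j=\{\gamma P:\gamma\in\Gamma_\infty\gamma_j,\ \gamma x\in K\}.
\]
This set has $w$ elements, one for each coset of $Z$ in $\Gamma_\infty\gamma_j$. On it $u\le1/(2R)\le A$. For $\gamma P\in F_j$, apply Corollary~\ref{c:deep} to the pair $\gamma P$ and the element $\gamma_{j+1}\gamma^{-1}$. It shows that the forward $\mathcal T$-orbit of $\gamma P$ meets $F_{j+1}$ at a positive time. This defines maps $F_j\to F_{j+1}$.

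An inverse limit of nonempty finite sets is nonempty. Hence there is a two-sided $\mathcal T$-orbit that passes through all of the $F_j$ in order. By Lemma~\ref{l:trap}, $u\le A/c+A$ along this orbit, so it lies in $\Omega$. Thus almost every $\Gamma$-orbit of pairs meets $\Omega$. Since $\Gamma$ is countable, $\mu(\Omega)>0$.

{\bf Step 4: Natural extension and uniqueness.} The marginal of $\mu|_\Omega$ on $K$ is finite, $T$-invariant and absolutely continuous. It therefore equals $\mu(\Omega)\nu$, which gives the formula for $\rho$. Let $(x_{-n},y_{-n})$ be the backward orbit in $\Omega$ of $(x,y)$, and put $y_n'=g^n_{x_{-n}}\infty$. For large $n$ this point is finite, and \eqref{e:pole} and \eqref{e:mvt} give
\[
\frac{d(y,y_n')}{d(x,y)\,d(x,y_n')}=\frac{u(x_{-n},y_{-n})}{|(T^n)'(x_{-n})|}\le\frac A{c\lambda^n}.
\]
As $d(x,y'_n)\le d(x,y)+d(y,y_n')$, it follows that $y_n'\to y$. So the sequence $(x_{-n})_{n\ge0}$ determines the pair $(x,y)$, which proves (iii). In particular $\mathcal T$ is ergodic on $\Omega$.

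Let $\Omega'$ be any planar extension of finite positive mass. By Poincar\'e recurrence, almost every point of $\Omega'$ has a backward orbit along a subsequence of which $u$ is bounded. Lemma~\ref{l:trap} then gives $u\le A$ along the entire backward orbit. Thus $\Omega'\subset\Omega$, and ergodicity gives equality. This proves (ii).

{\bf Step 5: The volume formula.} For $P=(x,y)$ as in Step 3, the set $\Gamma P\cap\Omega$ is a disjoint union of two-sided $\mathcal T$-orbits. Let $k(P)\ge1$ be their number. Write one such orbit as $(\beta_nP)_{n\in\mathbb Z}$ with $\beta_n\in\Gamma$, and put $t_n=\log|\beta_n'(x)|$. Then $t_{n+1}-t_n=\tau(\beta_nx)$, and $t_n\to\pm\infty$ as $n\to\pm\infty$ by (b). For very negative $n$, Corollary~\ref{c:deep} applies to the pair $\beta_nP$ and the element $\gamma_0\beta_n^{-1}$. So each of the orbits meets $F_0$, and $k(P)\le w$.

Define an integrable function on $T^1\mathbb H$ by
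\[
\Phi(x,y,t)=1_\Omega(x,y)\,\big(1_{t\ge0}-1_{t\ge\tau(x)}\big).
\]
Each of the orbits above contributes $\sum_n(1_{t\ge t_n}-1_{t\ge t_{n+1}})=1$ to the sum of $\Phi$ over the $\Gamma$-orbit of $(P,t)$. That is,
\begin{equation}\label{e:unfold}
\sum_{\gamma\in\Gamma}\Phi(\gamma(P,t))=k(P).
\end{equation}
The function $k(P)$ is thus measurable. It is invariant under $\Gamma$ and under the flow, and so is almost everywhere a constant $k$. Integrating \eqref{e:unfold} over $\Gamma\backslash T^1\mathbb H$ gives
\begin{equation}\label{e:tau}
k\vol(\Gamma\backslash T^1\mathbb H)=\int\Phi\,d\vol=\int_\Omega\tau\,d\mu=\mu(\Omega)\int\tau\,d\nu .
\end{equation}
With Theorem~\ref{t:first}~(iv), this proves (iv).

If $k=1$ and $\tau>0$, then \eqref{e:unfold} says that $\{(x,y,t):(x,y)\in\Omega,\ 0\le t<\tau(x)\}$ is a fundamental domain for $\Gamma$. Its top is identified with its base by $M_x(x,y,\tau(x))=(\mathcal T(x,y),0)$. This is (v).
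\end{proof}

\begin{Rmk}
Values $k>1$ do occur. For the Hurwitz map, $x\mapsto-x$ lies in $\Gamma_\infty$ and commutes with $T$. The pairs $P$ and $-P$ then lie on distinct $\mathcal T$-orbits in $\Omega$, so that $k\ge2$.
\end{Rmk}

\subsection{Continuity of entropy and matching}\label{ss:families}

\begin{Prop}\label{p:cont}
Let $T$ and $T_1,T_2,\dots$ satisfy the hypotheses of Theorem~\ref{t:first} with the same $\Gamma$, $Z$, $\sigma_i$, $c$ and $\lambda$, and with domains in a common bounded set. Suppose that the pieces $K_i^{(j)}$ of $T_j$ satisfy $\Leb(K_i^{(j)}\triangle K_i)\to0$ for each $i$. Then $h(T_j)\to h(T)$.
\end{Prop}
\begin{proof}
One constant $A$ serves for all of the maps, so Theorem~\ref{t:second}~(iii) gives $\mu(\Omega_j)\rho_j\le C$ with $C$ independent of $j$. Extended by zero, the functions $\tau_j$ are dominated by a fixed square integrable function of bounded support, and they converge to $\tau$ in $L^1$. By \eqref{e:tau} and the Cauchy--Schwarz inequality,
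\[
\vol(\Gamma\backslash T^1\mathbb H)\le\int_{\Omega_j}\tau_j\,d\mu\le C\mu(\Omega_j)^{1/2}.
\]
Hence the $\rho_j$ are uniformly bounded. Let $\rho_*$ be a weak-$*$ limit point in $L^\infty$. It is a probability density on $K$.

If $x\in K_i\cap K_i^{(j)}$ and $Tx$ lies in the domain of $T_j$, then $T_jx=Tx$. Since $T$ is nonsingular, the two maps agree outside of a set whose measure tends to zero. We may therefore pass to the limit in $\int(\psi\circ T_j)\rho_j\,dx=\int\psi\rho_j\,dx$ for bounded $\psi$. So $\rho_*$ is $T$-invariant and equals $\rho$. It follows that $h(T_j)=Q\int\tau_j\rho_j\,dx$ tends to $Q\int\tau\rho\,dx=h(T)$.
\end{proof}

For example, the entropy of the $\alpha$-Hurwitz map is continuous on the parameter set of Corollary~\ref{c:iwasawa}~(ii).

Call $x\in X$ \emph{well approximable} if it is not a cusp and
\[
\inf\{d(x,p_\gamma)/r_\gamma^2:\gamma\in\Gamma\setminus\Gamma_\infty\}=0.
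\]
Almost every point is well approximable. Indeed, by ergodicity, for almost every $(x,y)$ there are $\gamma\in\Gamma$ for which both $d(\gamma x,\gamma y)$ and $|\gamma'(x)|$ are arbitrarily large, and \eqref{e:depth} then holds.

The following is a form of Serret's theorem. For proper Iwasawa continued fractions it is proved for almost all points in \cite{LV23}. What matters for matching is that our exceptional set depends only on $\Gamma$, and not on $T$.

\begin{Prop}\label{p:serret}
Suppose that $T$ is complete. If $x\in K$ is well approximable and $x'\in K\cap\Gamma x$, then $T^nx=T^{n'}x'$ for some $n,n'$.
\end{Prop}
\begin{proof}
Write $x'=gx$, and choose $\gamma_j$ with $d(x,p_{\gamma_j})/r_{\gamma_j}^2\to0$. Then $p_{\gamma_j}\to x$. By \eqref{e:mvt} and \eqref{e:radius}, the corresponding ratio for $x'$ and $\gamma_jg^{-1}$ also tends to zero. For large $j$, Proposition~\ref{p:legendre} thus gives $g^n_x\in Z\gamma_j$ and $g^{n'}_{x'}\in Z\gamma_jg^{-1}$. Both $T^nx$ and $T^{n'}x'$ then lie in $K\cap Z\gamma_jx$, which is a single point.
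\end{proof}

\section{Application: The $\alpha$-continued fractions of the triangle groups}\label{s:triangle}

\subsection{The maps and the result}
Fix integers $m,n\ge3$, and put $a=2\cos(\pi/m)$, $b=2\cos(\pi/n)$ and $t=a+b$. Let $G_{m,n}$ be generated by
\[
\mathsf Ax=x+t,\qquad\mathsf Cx=a-1/x .
\]
This is the orientation preserving subgroup of the group generated by the reflections in the unit circle and in the vertical lines through $a/2$ and $-b/2$. These bound a triangle with angles $\pi/m$, $\pi/n$ and $0$. So $G_{m,n}$ is discrete, its quotient has area $2\pi(1-1/m-1/n)$, and its stabilizer of $\infty$ is $\langle\mathsf A\rangle$.

For $0<\alpha<1$, let $\ell_0=(\alpha-1)t$, $r_0=\alpha t$ and $\mathbb I_\alpha=[\ell_0,r_0)$. The maps of \cite{CKS20} are
\[
T_\alpha:[\ell_0,r_0]\to\mathbb I_\alpha,\qquad x\mapsto\mathsf A^k\mathsf C^lx,
\]
where $l\ge1$ is minimal with $\mathsf C^lx\notin\mathbb I_\alpha$, and $k$ is such that the image lies in $\mathbb I_\alpha$. By a \emph{matching interval} we mean an open interval of parameters on which a relation $T_\alpha^i(\ell_0)=T_\alpha^j(r_0)$ holds, with fixed $i,j$ and with fixed digits along both orbit segments.

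\begin{Thm}\label{t:triangle}
Fix $m,n\ge3$. For every $\alpha\in(0,1)$, the map $T_\alpha$ is complete and satisfies the hypotheses of Theorem~\ref{t:first}. Furthermore,
\begin{enumerate}
\item[i.)] its planar extension $\Omega_\alpha$ satisfies
\[
h(T_\alpha)\,\mu(\Omega_\alpha)=2\pi^2\Big(1-\frac1m-\frac1n\Big);
\]
\item[ii.)] both $h(T_\alpha)$ and $\mu(\Omega_\alpha)$ are continuous on $(0,1)$;
\item[iii.)] the orbits of $\ell_0$ and $r_0$ meet whenever $\ell_0$ is well approximable, and the union of the matching intervals has full measure.
\end{enumerate}
\end{Thm}

For $m=3$ the value in (i) is due to \cite{S25}, part (ii) to \cite{CKS23}, and full measure of matching to \cite{CKS20}. By the uniqueness in Theorem~\ref{t:second}~(ii), our $\Omega_\alpha$ is then the domain constructed in \cite{CKS23}, after the substitution $y\mapsto-1/y$.

\subsection{Eventual expansivity}
Let $S:\mathbb I_\alpha\to\mathbb I_\alpha$ be the slow map $x\mapsto\mathsf Cx\bmod t$. It has $|S'(x)|=x^{-2}$, and $T_\alpha x=S^lx$ with $l$ as above.

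We need some identities for rotations. For $q\ge3$ put
\[
\phi_q(v)=2\cos(\pi/q)-\frac1v,\qquad s_j=\frac{\sin(j\pi/q)}{\sin(\pi/q)},\qquad P_j(v)=s_jv-s_{j-1}.
\]
Then $\phi_q(v)<v$ for $v>0$. By induction, $P_j(v)=v\,\phi_q(v)\cdots\phi_q^{j-1}(v)$. Also $P_{q-1}(v)=v-2\cos(\pi/q)$ and $s_{j+1}P_j-s_jP_{j+1}=1$. Suppose that $0<v<2\cos(\pi/q)$ and that the $\phi_q$-orbit of $v$ avoids $0$. As $P_{q-1}(v)<0$, the least $j$ with $\phi_q^j(v)<0$ satisfies $1\le j\le q-2$. For this $j$,
\begin{equation}\label{e:rot}
s_{j+1}P_j(v)+s_j|P_{j+1}(v)|=1,\qquad s_j,s_{j+1}\ge1 .
\end{equation}

\begin{Lem}\label{l:expansive}
The maps $T_\alpha$ satisfy (b) of Theorem~\ref{t:first}, with $c$ and $\lambda$ uniform on compact subsets of $(0,1)$.
\end{Lem}
\begin{proof}
For $\alpha$ in a compact set there is $0<\eta<1$ with
\[
(-\eta,\eta)\subset\mathbb I_\alpha\subset[-t+\eta,\,t-\eta].
\]
Put $\theta=\max\{1/(1+\eta),\,1/\sqrt2\}$. We claim that for each $x\in\mathbb I_\alpha$ that is not a cusp, there is $1\le i\le mn$ with
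\begin{equation}\label{e:block}
|x\cdot Sx\cdots S^{i-1}x|\le\theta .
\end{equation}
Conjugation by $x\mapsto-x$ exchanges $a$ and $b$ and preserves the inclusions above. We may thus assume that $x>0$. Note that $0$ and $a$ are cusps.

Suppose first that $x<a$. Take $q=m$ and $v=x$, so that $\phi_q=\mathsf C$, and let $j$ be as in \eqref{e:rot}. The points $x>\mathsf Cx>\dots>\mathsf C^{j-1}x>0$ lie in $\mathbb I_\alpha$ and so begin the $S$-orbit of $x$. By \eqref{e:rot}, their product is at most $1/(1+|\mathsf C^jx|)$. If $|\mathsf C^jx|\ge\eta$, we take $i=j$. Otherwise $\mathsf C^jx\in\mathbb I_\alpha$ is the next point of the orbit. With $i=j+1$ the product is then at most $\eta/(1+\eta)$.

Now suppose that $x=a+v$ with $0<v\le b-\eta$. For $q=m$ and $1 \le i\le m-1$ we have $P_i(x)>P_i(a)=s_{i+1}\ge0$. So the $S$-orbit begins with $x>\mathsf Cx>\dots>\mathsf C^{m-2}x>0$, and the product of these $m-1$ points is $x-a=v$. The next point is congruent modulo $t$ to $\mathsf C^{-1}x=-1/v$. If $\phi_n(v)>0$, it equals $a+\phi_n(v)$, since this lies in $(a,x)\subset\mathbb I_\alpha$, and the argument can be repeated. Now take $q=n$, and let $j$ be as in \eqref{e:rot}. We find that the product of the first $j(m-1)$ points of the orbit is $P_j(v)$. If $j=n-2$, then $|P_{j+1}(v)|=b-v\ge\eta$, and \eqref{e:rot} gives $P_j(v)\le1-\eta$. If $j<n-2$, then $n\ge4$ and $s_{j+1}\ge b\ge\sqrt2$, so that $P_j(v)\le1/\sqrt2$. This proves \eqref{e:block}.

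Any orbit segment of $S$ thus splits into blocks of length at most $mn$ with derivative at least $\theta^{-2}$, followed by fewer than $mn$ steps, each with derivative at least $t^{-2}$. This gives (b) for $S$, and hence for $T_\alpha$, at all points that are not cusps. The branches are increasing and $\mathbb I_\alpha$ is closed on the left and open on the right. So any finite string of digits of a point is shared by all points slightly to its right, and the bound extends to the cusps by continuity.
\end{proof}

\subsection{Proof of the volume formula, continuity and matching}

\begin{proof}[Proof of Theorem~\ref{t:triangle}]
The transformation $\mathsf C$ has order $m$, and $\mathsf Cx<x$ for $x>0$. So every $\mathsf C$-orbit contains either $\infty$ or a negative point $y$. In the second case $\mathsf Cy-y\ge a+2>t$. Thus no $\mathsf C$-orbit is contained in $\mathbb I_\alpha$, and $1\le l\le m-1$ on $\mathbb I_\alpha$.

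It follows that $T_\alpha$ is a continued fraction map with $K=\mathbb I_\alpha$, $Z=\langle\mathsf A\rangle$ and $\sigma_l=\mathsf C^l$. It is complete for $\Gamma=G_{m,n}$. Its pieces are finite unions of intervals, so $E$ is finite, and they vary continuously in measure with $\alpha$. Lemma~\ref{l:expansive} supplies the remaining hypothesis. Now (i) is Theorem~\ref{t:second}~(iv), and (ii) follows from Proposition~\ref{p:cont} and (i).

If $\ell_0$ is well approximable, then Proposition~\ref{p:serret} applies to $x=\ell_0$ and $x'=T_\alpha(r_0)$, because $r_0=\mathsf A\ell_0$. So the two orbits meet. Suppose also that no nontrivial element of $G_{m,n}$ fixes $\ell_0$. Both conditions hold for almost every $\alpha$. The meeting of the orbits is an equation $g\ell_0=g'\ell_0$ with $g,g'\in G_{m,n}$, which forces $g=g'$. The digits up to the meeting are determined by whether $\gamma\ell_0\in[\ell_0,\ell_0+t)$, for finitely many $\gamma\in G_{m,n}$. If $\gamma\in\langle\mathsf A\rangle$, the answer does not depend on $\alpha$. Otherwise $\gamma\ell_0$ is finite and is not an endpoint of the interval, so the answer is locally constant in $\alpha$. The same digits and the same relation therefore hold on a neighborhood of $\alpha$, which is a matching interval.
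\end{proof}

\end{document}
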